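\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Cantor}{{}^\omega2}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\CR}{\mathit{CR}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Sequential Composition Without Forcing]
{The Necessity of Sequential Composition, Without Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The additivity of Baire category is at least the minimum of the
covering number for category and the bounding number. Blass proved
that this inequality is not witnessed by a Borel morphism from either
of two products of the associated relations, nor from their sequential
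composition with domination placed first. His proof rests on a theorem
of Pawlikowski about iterated Mathias and Cohen forcing. We give a
short proof from the Borel--Cantelli lemma and elementary Baire
category. It uses neither forcing nor absoluteness, and it allows one
of the three maps in the morphism to be arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Vojt\'a\v s \cite{Voj} described proofs of inequalities between
cardinal characteristics by means of pairs of maps, now called
morphisms, between binary relations. For the inequality
\[
 \mathbf{add}(\mathcal M)\geq
 \min\{\mathbf{cov}(\mathcal M),\mathfrak b\},
\]
where $\mathcal M$ is the meager ideal, two relations have to be
combined. The standard proof uses them one after the other: it finds a
real outside the given meager sets, and then it bounds some functions
defined from that real. Vojt\'a\v s asked whether a product of the two
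relations would do instead. Blass \cite[Proposition~3]{Bla} showed
that for Borel morphisms it would not, and that the two steps cannot
be interchanged either. Our purpose is to give an elementary proof of
this theorem, which appears below as Proposition~\ref{main}.

The proof in \cite{Bla}, the only earlier one known to us, adjoins a
Mathias real and then a Cohen real, and carries a supposed morphism
into the extension by $\boldsymbol\Pi^1_1$ absoluteness. With the help
of a combinatorial basis for the meager ideal, it obtains there one
meager set covering all the meager Borel sets coded in the ground
model. The essential point, that no such set exists, is quoted from
Pawlikowski \cite{Paw}. We need none of these ingredients. We feed the
morphism a random input, so that a single bounding function serves for
almost all inputs. Once that function is fixed, it is enough to defeat
countably many outputs, and almost every input does so.

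The tools have well-known counterparts in forcing. Lemma~\ref{bound}
is the usual reason why random forcing adds no unbounded real, and
Lemma~\ref{chop}(a,c) is a form of the classical orthogonality of
measure and category. The reduction to countably many outputs is a
topological version of the fact that Cohen forcing preserves
unboundedness for $F_\sigma$ relations. That idea occurs in Cicho\'n
and Pawlikowski \cite{CP} and belongs to the preservation theory of
Judah and Shelah \cite{JS} and Brendle \cite{Bre}. The work closest to
ours is Pawlikowski's study, also in \cite{Paw}, of a random real
followed by a Cohen real; Cardona \cite{Car} presents it in terms of
Tukey maps between models. What we add is the observation that the
elementary versions of these ideas, applied directly to the morphism,
already prove Blass's theorem. For direct arguments against Borel
morphisms between other relations, see Mildenberger \cite{Mil} and
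Goto \cite{Got}.

Section~2 introduces morphisms and illustrates the use of measure on
an easier result from \cite{Bla}. Section~3 records three simple
facts about the relations connected with category. Section~4 defines
the ways of combining relations, and Section~5 contains the proof of
the theorem.

\section{Borel Morphisms}

We follow the terminology of \cite{Bla}. A \emph{relation} is a triple
$\bA=(A_-,A_+,A)$ with $A\subseteq A_-\times A_+$.

\begin{definition}
A \emph{morphism} $\xi:\bA\to\bB$ consists of maps $\xi_-:B_-\to A_-$
and $\xi_+:A_+\to B_+$ for which $A(\xi_-(b),a)$ always implies
$B(b,\xi_+(a))$. It is \emph{Borel} when both maps are.
\end{definition}

The relation associated with the dominating and bounding numbers is
\[
 \bW=(\Baire,\Baire,\leq^*),
\]
where $f\leq^*w$ means that $f(n)\leq w(n)$ for all sufficiently
large~$n$. Throughout the paper, ``null'' and ``almost every'' refer
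to the fair-coin measure $\mu$ on $\Cantor$. We use the easy half of
the Borel--Cantelli lemma: if $\sum_n\mu(E_n)<\infty$, then almost
every point belongs to only finitely many $E_n$.

\begin{lemma}\label{bound}
For every Borel map $F:\Cantor\to\Baire$ there is $w\in\Baire$ such
that $F(x)\leq^*w$ for almost every $x$.
\end{lemma}

\begin{proof}
For each $n$, the sets $\{x:F(x)(n)>k\}$ decrease to the empty set as
$k$ grows. Choose $w(n)$ with $\mu\{x:F(x)(n)>w(n)\}<2^{-n}$, and
apply the Borel--Cantelli lemma.
\end{proof}

This already disposes of the other non-existence result in
\cite{Bla}, its Proposition~1, which is proved there by adding a Cohen
real. We include it only as an illustration. Let
$\bS=([\omega]^\omega,\mathcal P(\omega),\text{is split by})$, where
$X$ \emph{splits} $Y$ if $Y\cap X$ and $Y\setminus X$ are both
infinite, and identify $\mathcal P(\omega)$ with $\Cantor$.

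\begin{proposition}[Blass]
No morphism from $\bS$ to $\bW$ is Borel.
\end{proposition}

\begin{proof}
Given a Borel morphism $\xi$, take $w$ with $\xi_+(X)\leq^*w$ for
almost every $X$. Almost every $X$ also splits the infinite set
$Y=\xi_-(w+1)$, because each of the countably many finite or cofinite
subsets of $Y$ equals $X\cap Y$ with probability zero. An $X$ with
both properties gives $w+1\leq^*\xi_+(X)\leq^*w$, which is impossible.
\end{proof}

\section{Chopped Reals}

A \emph{chopped real} is a pair $(x,\Pi)$ consisting of a real
$x\in\Cantor$ and a partition $\Pi$ of $\omega$ into nonempty finite
intervals. Identifying $\Pi$ with its increasing sequence of left
endpoints, we regard the set $\CR$ of chopped reals as a closed
subspace of $\Cantor\times\Baire$.

A real $u\in\Cantor$ \emph{matches} $(x,\Pi)$ if $u\res I=x\res I$ for
infinitely many $I\in\Pi$. A chopped real $(y,\Theta)$ \emph{engulfs}
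$(x,\Pi)$ if, with finitely many exceptions, each $J\in\Theta$
includes some $I\in\Pi$ with $y\res I=x\res I$. Put
\[
 \bU=(\CR,\Cantor,\text{is matched by}),\qquad
 \bV=(\CR,\CR,\text{is engulfed by}).
\]
These are the relations that represent $\mathbf{cov}(\mathcal M)$ and
$\mathbf{add}(\mathcal M)$ in \cite{Bla}, but only their definitions
will matter here.

To speak of a random chopped real, let $I_0,I_1,\dots$ be the
consecutive intervals of lengths $1,2,\dots$ that partition $\omega$,
and write
\[
 z_x=(x,\{I_n:n\in\omega\})\qquad(x\in\Cantor).
\]
The map $x\mapsto z_x$ is continuous.

\begin{lemma}\label{chop}
Let $z$ be a chopped real.
\begin{enumerate}
\item[(a)] The reals that match $z$ form a dense $G_\delta$ subset of
$\Cantor$.
\item[(b)] The chopped reals that do not engulf $z$ form a $G_\delta$
subset of $\CR$.
\item[(c)] The set of $x$ such that $z$ engulfs $z_x$ is null.
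\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=(t,\Pi)$.

(a) For each $m$, the reals agreeing with $t$ on some interval of
$\Pi$ beyond $m$ form a dense open set. The set in question is the
intersection of these sets.

(b) Let $C_n$ be the set of $(y,\Theta)$ such that the $n$th interval
of $\Theta$ includes no $I\in\Pi$ with $y\res I=t\res I$. Membership
in $C_n$ is determined by that interval and the restriction of $y$ to
it, so $C_n$ is open. The set in question is
$\bigcap_m\bigcup_{n\geq m}C_n$.

(c) If $z$ engulfs $z_x$, then $x\res I_n=t\res I_n$ for infinitely
many $n$. For a given $n$ this has probability $2^{-n-1}$, so the
Borel--Cantelli lemma applies.
\end{proof}

\section{Products and Sequential Composition}

Three combinations of relations $\bA$ and $\bB$ are compared in
\cite{Bla}. Each has $A_+\times B_+$ as its second component, so it
remains to give the first component and to say which of its elements
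are related to a pair $(a,b)$.

The \emph{product} has first component $A_-\sqcup B_-$. An element
$p\in A_-$ is related to $(a,b)$ when $A(p,a)$, and an element
$q\in B_-$ when $B(q,b)$. The \emph{old product} has first component
$A_-\times B_-$, and $(p,q)$ is related to $(a,b)$ when both $A(p,a)$
and $B(q,b)$. The \emph{sequential composition} $\bA;\bB$ has first
component $A_-\times{}^{A_+}B_-$, and $(p,\rho)$ is related to $(a,b)$
when both $A(p,a)$ and $B(\rho(a),b)$.

If we write $\xi_-(z)=(\alpha(z),\beta(z,\cdot))$ and $\xi_+=\gamma$,
then a morphism $\xi:\bW;\bU\to\bV$ becomes a triple of maps
\[
 \alpha:\CR\to\Baire,\qquad
 \beta:\CR\times\Baire\to\CR,\qquad
 \gamma:\Baire\times\Cantor\to\CR
\]
such that, for all $z\in\CR$, $w\in\Baire$, and $u\in\Cantor$,
\begin{equation}\tag{$*$}
 \alpha(z)\leq^*w\ \text{ and }\ u\text{ matches }\beta(z,w)
 \quad\Longrightarrow\quad\gamma(w,u)\text{ engulfs }z.
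\end{equation}
As in \cite{Bla}, such a morphism is called Borel when $\alpha$,
$\beta$, and $\gamma$ are Borel.

\section{Non-existence of Borel Morphisms}

The standard proof of the inequality in Section~1 yields a Borel
morphism from $\bU;\bW$ to $\bV$; see \cite[Section~4]{Bla}. We now
exclude the other three combinations.

\begin{proposition}[Blass]\label{main}
None of the following admits a Borel morphism to $\bV$: the product of
$\bU$ and $\bW$, their old product, and the sequential composition
$\bW;\bU$.
\end{proposition}

\begin{proof}
In each case a Borel morphism $\xi$ would give Borel maps satisfying
$(*)$. For $\bW;\bU$ this is the definition. For the old product,
write $\xi_-(z)=(b(z),\alpha(z))$, and put $\beta(z,w)=b(z)$ and
$\gamma(w,u)=\xi_+(u,w)$. For the product, $\xi_-(z)$ supplies only
one of $b(z)$ and $\alpha(z)$; give the other a fixed default value
and do the same. So suppose that $\alpha,\beta,\gamma$ are Borel and
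satisfy $(*)$. We choose $w$, then $x$, then $u$, so that $(*)$ fails
for $z=z_x$.

By Lemma~\ref{bound}, fix $w$ such that $\alpha(z_x)\leq^*w$ for
almost every $x$.

The Borel map $g(u)=\gamma(w,u)$ has a continuous restriction to some
dense $G_\delta$ set $D\subseteq\Cantor$. (This is standard
\cite[Theorem~8.38]{Kec}. The preimage of each of the countably many
basic open sets differs from an open set by a meager set, and $D$ is
chosen to miss all these meager sets.) Let $Q\subseteq D$ be countable
and dense in $\Cantor$. By Lemma~\ref{chop}(c), each $g(q)$ with
$q\in Q$ engulfs $z_x$ only for a null set of $x$. We can therefore
fix $x$ such that
\[
 \alpha(z_x)\leq^*w\qquad\text{and}\qquad
 \text{no $g(q)$ with $q\in Q$ engulfs $z_x$.}
\]

Now consider
\[
 E=\{u\in D: g(u)\text{ does not engulf }z_x\}.
\]
By Lemma~\ref{chop}(b) and the continuity of $g\res D$, this set is
$G_\delta$ in $D$, hence in $\Cantor$. It is dense because it includes
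$Q$. By Lemma~\ref{chop}(a) and the Baire category theorem, some
$u\in E$ matches $\beta(z_x,w)$. Then $z_x$, $w$, and $u$ satisfy both
hypotheses of $(*)$ but not its conclusion.
\end{proof}

The order of composition enters at the choice of $w$. For $\bU;\bW$,
the function to be bounded would depend on $u$ as well as on $x$, and
Lemma~\ref{bound} would not provide a bound in advance.

The argument uses less than Borel measurability. It refutes $(*)$
whenever $x\mapsto\alpha(z_x)$ is $\mu$-measurable and each map
$u\mapsto\gamma(w,u)$ has the Baire property. No assumption is needed
on $\beta$, or on the way $\gamma$ depends on~$w$.

\end{document}
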